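# Chiral Intruder Dynamics Beyond Leading Order: Kinetic Odd Diffusion, Edge-Current Lift and Exact Torques

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the kinetic and hydrodynamic theories of a chiral intruder due to Maire and Pagonabarraga. In the dilute regime, we show that uncorrelated inelastic collisions with an achiral Maxwellian gas can give a chiral intruder an odd diffusivity. We compute it in a small-mass expansion that requires no closure. In the dense regime, we solve the linear response of a disk for any nonzero strength of the edge current. The drag vanishes, and the lift is twice the known perturbative value. A matched expansion connects the two results and predicts windows of negative drag. We then solve the Stokes problem at finite deformation. Every ellipse is torque-free, every hypotrochoid rotates at a rate independent of its amplitude, and the torque and rotational damping of every sharp regular polygon follow in closed form. As the number of sides grows, the torque tends to half of that on a no-slip disk, although a slipping disk feels none.

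## I. Introduction and overview of the results

A medium that breaks both time-reversal and mirror symmetry can diffuse transversely to a gradient [1] and sustain currents along its boundaries [2]. An intruder can inherit this behavior. It may rotate spontaneously, and its friction and diffusivity may acquire an antisymmetric, or odd, part.

Hargus *et al.* classified the allowed couplings by symmetry [3,4]. Maire and Pagonabarraga then computed them in a dilute and in a dense bath [5,6]. To our knowledge, theirs are the most complete explicit results for these models. Three of them are our starting point.

1. In a dilute achiral bath, a chiral shape has a ratchet torque but a symmetric damping matrix. They concluded that the Boltzmann-Lorentz equation gives no odd response, and took an odd friction quadratic in the density as a sign of correlations. An explicit expression for the odd response was left open.
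2. In a dense chiral bath, the edge current around a disk produces a lift. Their expansion requires $|\mathrm{Re}_\chi|\Lambda\ll1$, where $\mathrm{Re}_\chi$ is the Reynolds number of the edge current and $\Lambda$ is the Oseen logarithm. Since $\Lambda$ diverges at vanishing speed, this excludes the linear-response limit.
3. The torque due to the edge current was obtained to second order in the deformation of a circle. Polygons could only be estimated from weakly deformed circles.

We go beyond each of these results. In Sec. II, we derive a nonzero odd diffusivity from the Boltzmann-Lorentz equation itself, Eq. (12). After recalling the hydrodynamic model in Sec. III, we obtain in Sec. IV the linear response of a disk at any $\mathrm{Re}_\chi\ne0$, Eq. (22), and its crossover to the result of Ref. [5], Eq. (26). In Sec. V, we find the rotation rate of hypotrochoids, Eq. (32), and the torque on regular polygons, Eq. (38). We conclude in Sec. VI.

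Sec. V is exact for Stokes flow, and Eq. (22) is exact for the linearized Navier-Stokes equation. Eqs. (12) and (26) are leading terms of systematic asymptotic expansions, whose remainders we estimate but do not bound rigorously.

## II. Odd diffusivity of a chiral intruder in the dilute regime

### A. Collision rule and generator

We consider a convex intruder of mass $M$, moment of inertia $I$ and perimeter $\mathcal P$. It is invariant under rotation by $2\pi/N$ about its center of mass, with $N\ge2$. Its velocity, angular velocity and orientation are $\boldsymbol V$, $\Omega$ and $\varphi$. At a boundary point $\boldsymbol r_0(s)$, the outward normal $\hat{\boldsymbol n}$ has polar angle $\vartheta(s)+\varphi$, and the lever arm is $\kappa=[\boldsymbol r_0\times\hat{\boldsymbol n}]_z$. The shape will enter through

$$
H_l=\oint ds\,\kappa^l,\qquad q_N=\frac1{\mathcal P}\oint ds\,e^{iN\vartheta}. \tag{1}
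$$

The bath is Maxwellian, with density $n_b$, temperature $T_b$, particle mass $m$ and thermal speed $v_{\rm th}=\sqrt{T_b/m}$. A collision at normal relative velocity $g_n<0$ transfers the impulse $(1+\alpha)g_n\hat{\boldsymbol n}/(m^{-1}+M^{-1}+\kappa^2/I)$, where $\alpha$ is the restitution coefficient. This is the model of Ref. [5] without tangential kicks, so only the shape can be chiral.

We introduce

$$
\begin{gathered}
\beta=\frac2{1+\alpha},\qquad T_I=\frac{T_b}{\beta},\qquad \epsilon^2=\frac{m}{\beta M},\\
\boldsymbol p=\frac{(\sqrt M\,\boldsymbol V,\sqrt I\,\Omega)}{\sqrt{T_I}},\qquad \boldsymbol e=\big(\hat{\boldsymbol n},\kappa\sqrt{M/I}\big).
\end{gathered} \tag{2}
$$

Then $-g_n=v_{\rm th}w$, with $w=y+\epsilon\,\boldsymbol e\cdot\boldsymbol p$ and $y$ a standard normal variable. Under the Boltzmann-Lorentz equation, observables evolve with the generator $\mathcal L=\Omega\partial_\varphi+\mathcal C$, where

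$$
\mathcal Ch=n_bv_{\rm th}\oint ds\left\langle w_+\left[h\!\left(\boldsymbol p-\frac{2\epsilon w\,\boldsymbol e}{1+\beta\epsilon^2|\boldsymbol e|^2}\right)-h(\boldsymbol p)\right]\right\rangle_y \tag{3}
$$

and $w_+=\max(w,0)$. Inelasticity now appears only through $\beta$ in the denominator. Absorbing the rest of it into an effective temperature follows Martin and Piasecki [7].

### B. Van Kampen expansion

Each factor $\epsilon$ in Eq. (3) comes with one factor $\boldsymbol e$. The term $\mathcal C_l$ of order $\epsilon^l$ is therefore homogeneous of degree $l$ in $\boldsymbol e$. We will need

$$
j(x)=\langle(y+x)_+^2\rangle_y=\sum_l j_lx^l,\qquad j_0=j_2=\tfrac12,\qquad j_1=\sqrt{2/\pi}. \tag{4}
$$

The other coefficients follow from $j'''(x)=j_1e^{-x^2/2}$.

Since $\oint ds\,\boldsymbol e=0$, we have $\mathcal C_1=0$. Using $\langle y_+^3\rangle_y=j_1$, the next order is

$$
\mathcal C_2=2j_1n_bv_{\rm th}\epsilon^2\oint ds\left[(\boldsymbol e\cdot\partial_{\boldsymbol p})^2-(\boldsymbol e\cdot\boldsymbol p)(\boldsymbol e\cdot\partial_{\boldsymbol p})\right]. \tag{5}
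$$

Its average over $\varphi$ describes independent Ornstein-Uhlenbeck processes of unit variance, with translational and rotational rates

$$
\gamma=j_1n_bv_{\rm th}\epsilon^2\mathcal P,\qquad \gamma_r=\frac{2MH_2}{I\mathcal P}\gamma. \tag{6}
$$

We expand in $\epsilon$ at fixed shape, $I/M$, $\alpha$ and $\gamma\sqrt{I/T_I}$. In units of $\gamma$, the operator $\mathcal C_l$ is then of order $\epsilon^{l-2}$.

The departure from equilibrium, $\delta\mathcal C=\mathcal C-\mathcal C|_{\beta=1}$, starts with

$$
(\beta-1)n_bv_{\rm th}\epsilon^3\oint ds\,|\boldsymbol e|^2\boldsymbol e\cdot\partial_{\boldsymbol p}.
$$

The translational part vanishes by symmetry. What remains is the known ratchet torque [5,8,9], which gives

$$
\langle\Omega\rangle=(1-\alpha)\sqrt{\frac{\pi mT_b}{32}}\,\frac{H_3}{IH_2}. \tag{7}
$$

### C. Selection rules

We write $\mathcal D_{ab}=\int_0^\infty dt\,\langle V_a(0)V_b(t)\rangle=\mathcal D_{\rm even}\delta_{ab}+\mathcal D_{\rm odd}\varepsilon_{ab}$, with $\varepsilon_{xy}=1$. In terms of $Z=p_x+ip_y$,

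$$
\mathcal D_{\rm even}+i\mathcal D_{\rm odd}=\frac{T_I}{2M}S,\qquad S=\int_0^\infty dt\,\langle\bar Z(0)Z(t)\rangle. \tag{8}
$$

We split $\mathcal C$ into its average over $\varphi$, denoted $\mathcal C^{\rm iso}$, and a remainder $\mathcal C^{\rm an}$. We then expand both the propagator and the stationary distribution in Eq. (8). Three rules restrict the terms that contribute to $\Im S$.

**(a) A term must contain $\delta\mathcal C$.** For $\beta=1$, a collision is an orthogonal reflection of $(y,\boldsymbol p)$ that reverses $w$. In addition, the total collision rate is even in $\boldsymbol p$, because its odd part is proportional to $\oint ds\,\boldsymbol e\cdot\boldsymbol p=0$. Hence, at each $\varphi$, the adjoint with respect to the Gaussian weight obeys

$$
\mathcal C^\dagger=\mathcal T\mathcal C\mathcal T\qquad(\beta=1), \tag{9}
$$

where $\mathcal T$ maps $\boldsymbol p$ to $-\boldsymbol p$. This is detailed balance. It makes $\mathcal D_{ab}$ symmetric at every order in $\epsilon$ when $\beta=1$.

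**(b) A term must contain $\mathcal C^{\rm an}$ at least twice.** In $\mathcal C^{\rm iso}$, the direction of $\hat{\boldsymbol n}$ is uniformly distributed for each $\kappa$. This operator is thus invariant under $Z\to\bar Z$ at fixed $\Omega$, for any shape and any $\beta$. The terms without $\mathcal C^{\rm an}$ therefore sum to a real number. Those with a single $\mathcal C^{\rm an}$ vanish on averaging over $\varphi$.

**(c) Each $\mathcal C^{\rm an}$ costs at least $\epsilon^{N-2}$.** The operator $\mathcal C$ has period $2\pi/N$ in $\varphi$, and $|\boldsymbol e|^2$ does not depend on $\varphi$. A nonzero harmonic thus needs at least $N$ factors $\hat{\boldsymbol n}$. The leading part of $\mathcal C^{\rm an}$, which we call $\mathcal V$, consists of the harmonics $e^{\pm iN\varphi}$ of $\mathcal C_N$. It contains neither $\beta$ nor $\kappa$, and acts only on $(p_x,p_y)$. The $\beta$-dependent part of $\mathcal C^{\rm an}$ is smaller by $\epsilon^2$.

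It follows that $\gamma\,\Im S$ vanishes below order $\epsilon^{2N-3}$. For $N\ge3$, the only terms of that order contain $\mathcal V$ twice and the ratchet torque once. For $N=2$, the operator $\mathcal V$ is of order $\gamma|q_2|$, and we additionally expand in $q_2$.

### D. Odd diffusivity

We may therefore replace $\mathcal L$ by $\mathcal L_0+\mathcal V$, where $\mathcal L_0$ contains $\Omega\partial_\varphi$, the isotropic part of Eq. (5) and the ratchet torque.

Eq. (9) at order $\epsilon^N$ gives $\mathcal V^\dagger=(-1)^N\mathcal V$. Since $\mathcal V$ annihilates constants, it leaves the stationary Gaussian state of $\mathcal L_0$ unchanged. Moreover, $Z$ is an eigenfunction of both $\mathcal L_0$ and its adjoint, with eigenvalue $-\gamma$. Expanding $(-\mathcal L_0-\mathcal V)^{-1}$ to second order yields

$$
S=\frac2\gamma+\frac{(-1)^N}{\gamma^2}\int_0^\infty dt\,\big\langle\overline{\mathcal VZ}(0)\;\mathcal VZ(t)\big\rangle_0, \tag{10}
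$$

where the average is taken with $\mathcal L_0$.

To find $\mathcal VZ$, we use Eq. (3):

$$
\mathcal CZ=-2\epsilon n_bv_{\rm th}\oint ds\,\frac{e^{i(\vartheta+\varphi)}\,j(\epsilon\,\boldsymbol e\cdot\boldsymbol p)}{1+\beta\epsilon^2|\boldsymbol e|^2}.
$$

At order $\epsilon^N$, the harmonic $-N$ is absent. The harmonic $N$ arises by taking $\frac12\bar Ze^{i(\vartheta+\varphi)}$ from each factor $\boldsymbol e\cdot\boldsymbol p$, so that

$$
\mathcal VZ=-\gamma\left(\frac\epsilon2\right)^{N-2}\frac{j_{N-1}}{j_1}\,q_N\,e^{iN\varphi}\bar Z^{N-1}. \tag{11}
$$

Under $\mathcal L_0$, translation and rotation are independent. Wick's theorem gives $\langle Z(0)^{N-1}\bar Z(t)^{N-1}\rangle_0=(N-1)!\,(2e^{-\gamma t})^{N-1}$. The increment $\varphi(t)-\varphi(0)$ is Gaussian, with mean $\langle\Omega\rangle t$ and variance

$$
\sigma^2(t)=\frac{2T_I}{I\gamma_r^2}\left(\gamma_rt-1+e^{-\gamma_rt}\right).
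$$

Taking the imaginary part of Eq. (10) to first order in $\langle\Omega\rangle$, we obtain

$$
\boxed{\;\mathcal D_{\rm odd}=b_N\left[\frac{(1+\alpha)m}{4M}\right]^{N-2}|q_N|^2\,\frac{T_I}{M}\,\langle\Omega\rangle\int_0^\infty dt\;t\,e^{-(N-1)\gamma t-N^2\sigma^2(t)/2}\;} \tag{12}
$$

with $b_N=(-1)^NN!\,(j_{N-1}/j_1)^2$. In particular, $b_2=2$, $b_3=-3\pi/4$ and $b_4=2/3$.

A weak force $\boldsymbol f$ adds $\boldsymbol f\cdot\partial_{\boldsymbol p}/\sqrt{MT_I}$ to $\mathcal L$. The same three rules apply to the response, and a Gaussian integration by parts gives $\langle V_b\rangle=f_a\mathcal D_{ab}/T_I$ at leading order in both the even and odd parts. The intruder thus also has an odd mobility.

When $\gamma,\gamma_r\ll\sqrt{T_I/I}$, we have $\sigma^2\simeq T_It^2/I$, and Eq. (12) reaches a plateau:

$$
\mathcal D_{\rm odd}\to\frac{b_N}{N^2}\left[\frac{(1+\alpha)m}{4M}\right]^{N-2}|q_N|^2\,\frac IM\,\langle\Omega\rangle. \tag{13}
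$$

This value is independent of $n_b$, whereas $\mathcal D_{\rm even}\simeq T_I/(M\gamma)\propto1/n_b$. The inverse mobility therefore has an antisymmetric part proportional to $n_b^2$, although all collisions are uncorrelated. The second power of $n_b$ comes from the two factors $\mathcal V$, between which the intruder remembers its orientation.

### E. Approximations and validity regime

The terms omitted from Eq. (12) are smaller by at least one power of $\epsilon$ or, for $N=2$, by $|q_2|^2$. The limit (13) is taken after this expansion.

For $N=2$, the operator $\mathcal V$ is the anisotropic friction and noise already present in the Langevin equation of Ref. [5]. For $N\ge3$, it belongs to the nonlinear and non-Gaussian terms that are lost there.

The geometric factors are nonzero for suitable convex shapes. Take the support function $h(\vartheta)=R(1+\delta_1\cos N\vartheta+\delta_2\sin2N\vartheta)$ with small $\delta_1$ and $\delta_2$. Using $\kappa=-h'$ and $ds=(h+h'')d\vartheta$, we find $q_N=(1-N^2)\delta_1/2$ and $H_3\simeq3\pi N^3\delta_1^2\delta_2R^4$.

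The coefficient $b_N$ is nonzero for $N=3$ and for every even $N$. It vanishes for odd $N\ge5$, where any odd response is of higher order. The odd diffusivity in Ref. [6] was measured for a five-toothed wheel in a non-Gaussian bath. Eq. (12) does not account for it, and it may well be collective. Our result shows that a plateau, or an $n_b^2$ scaling of the inverse mobility, is not enough to establish such an origin.

## III. Edge currents and angular momentum balance in the dense regime

We now use the hydrodynamic model of Ref. [5]. The bath is incompressible, with mass density $\rho_b$, viscosity $\eta$ and a uniform torque density $\tau_0$ [10]. Odd viscosity is neglected. Steady flows obey

$$
\rho_b(\boldsymbol u\cdot\nabla)\boldsymbol u=\nabla\cdot\mathsf\Sigma,\qquad\nabla\cdot\boldsymbol u=0,\qquad\mathsf\Sigma=-\mathtt p\,\mathbf 1+2\eta\mathsf E, \tag{14}
$$

where $\mathtt p$ is the pressure and $\mathsf E$ the strain rate. The intruder is impermeable and perfectly slipping. With $\hat{\boldsymbol t}=\hat{\boldsymbol z}\times\hat{\boldsymbol n}$ and $\boldsymbol V^{(c)}$ the local velocity of its boundary, the boundary conditions are

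$$
(\boldsymbol u-\boldsymbol V^{(c)})\cdot\hat{\boldsymbol n}=0,\qquad\hat{\boldsymbol t}\cdot\mathsf\Sigma\cdot\hat{\boldsymbol n}=\tau_0. \tag{15}
$$

The traction on the intruder is $\mathsf\Sigma\cdot\hat{\boldsymbol n}-\tau_0\hat{\boldsymbol t}$, which is purely normal. We define streamfunctions by $u_r=\partial_\theta\psi/r$ and $u_\theta=-\partial_r\psi$, and denote the vorticity by $\omega$.

In Stokes flow, the torque can be read from the far field. On any circle enclosing the intruder, the angular average of $u_\theta$ is $-c/r$ for some constant $c$. The moment of $\mathsf\Sigma$ across this circle is $4\pi\eta c$. Since $\mathsf\Sigma$ is symmetric and divergence-free, its moment across the boundary is the same. Subtracting the moment of $\tau_0\hat{\boldsymbol t}$ gives, for any shape of area $\mathcal A$,

$$
F_\varphi=4\pi\eta c-2\mathcal A\tau_0. \tag{16}
$$

For a disk of radius $R_0$, the edge current is the potential vortex [11]

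$$
\boldsymbol u_0=-\frac cr\hat{\boldsymbol e}_\theta,\qquad c=\frac{\tau_0R_0^2}{2\eta},\qquad\mathrm{Re}_\chi=\frac{\rho_bc}\eta. \tag{17}
$$

It solves Eq. (14) at any $\mathrm{Re}_\chi$.

## IV. Drag and lift on a disk beyond weak chirality

### A. Linearized flow

We place the disk in a stream $U_\infty\hat{\boldsymbol e}_x$ and linearize about Eq. (17). Moore used this linearization for a rotating no-slip cylinder [12], and the decay exponent below also appears in the work of Hillairet and Wittwer [13]. The removal of the Stokes paradox by rotation was established in a related setting by Hishida [14]. Our contributions are the solution for the conditions (15) and the crossover of Sec. IV C.

Since $\boldsymbol u_0$ is irrotational, the linearized vorticity equation is

$$
\nabla^2\omega+\frac{\mathrm{Re}_\chi}{r^2}\partial_\theta\omega=0. \tag{18}
$$

Only the first angular harmonic contributes to the force. Its solutions are $r^{\pm(1+\nu)}e^{-i\theta}$, with

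$$
\nu=\sqrt{1+i\,\mathrm{Re}_\chi}-1=\frac i2\mathrm{Re}_\chi+\frac18\mathrm{Re}_\chi^2+\dots \tag{19}
$$

For every $\mathrm{Re}_\chi\neq0$, the exponent $\nu$ is nonreal and has a positive real part.

We write the streamfunction of the perturbation as $-\Im[\Psi(r)e^{-i\theta}]$, so that $\Psi=ar$ is the uniform flow $u_x+iu_y=a$. Then $\Psi$ is a combination of $r$, $r^{-1}$, $r^{1-\nu}$ and $r^{3+\nu}$. We discard the last power, whose velocity grows with distance.

Eq. (15) requires $\Psi=0$ and $r^2\Psi''-r\Psi'+\Psi=0$ at $r=R_0$. The second operator multiplies $r^k$ by $(k-1)^2$. We find

$$
\Psi=ar\left[1+\frac{\nu^2(R_0/r)^2-4(R_0/r)^\nu}{4-\nu^2}\right]. \tag{20}
$$

The velocity tends to $a$ at infinity, so the linearized problem has no Stokes paradox.

### B. Force on the intruder

The force equals the momentum flux $\int r\,d\theta\,(\mathsf\Sigma\cdot\hat{\boldsymbol e}_r-\rho_b\boldsymbol u\,u_r)$ through any circle. A term $r^k$ in $\Psi$ has a viscous stress and a convective flux proportional to $r^{k-2}$. By the azimuthal momentum equation, its pressure scales in the same way. It therefore contributes a multiple of $r^{k-1}$ to the force. The force does not depend on $r$, so only $k=1$ contributes.

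This term is a uniform flow $\boldsymbol a$, with no viscous stress and with Bernoulli pressure $-\rho_b\boldsymbol a\cdot\boldsymbol u_0$. Hence

$$
\boldsymbol F=\rho_bc\int_0^{2\pi}d\theta\left[(\boldsymbol a\cdot\hat{\boldsymbol e}_r)\hat{\boldsymbol e}_\theta-(\boldsymbol a\cdot\hat{\boldsymbol e}_\theta)\hat{\boldsymbol e}_r\right]=2\pi\rho_bc\,\hat{\boldsymbol z}\times\boldsymbol a. \tag{21}
$$

In linear response, $a=U_\infty$. Writing $\boldsymbol F=-\mathsf\Gamma\cdot\boldsymbol V$ for a moving disk, we obtain

$$
\boxed{\;\Gamma_{xx}=\Gamma_{yy}=0,\qquad\Gamma_{yx}=-\Gamma_{xy}=2\pi\rho_bc=\frac{\rho_b\mathcal A\tau_0}{\eta}\;} \tag{22}
$$

for any $\mathrm{Re}_\chi\ne0$. This is the Kutta-Joukowski force, and it is twice the lift of Ref. [5]. We now show how the two values are connected.

### C. Crossover at finite speed

We take $|\mathrm{Re}_\chi|\ll1$ and define

$$
\ell=\frac{\eta}{\rho_bU_\infty}\gg R_0,\qquad\Lambda=1+\log\frac{4\ell}{R_0}-\gamma_E, \tag{23}
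$$

with $\gamma_E$ Euler's constant. We do not assume that $\mathrm{Re}_\chi\Lambda$ is small. We use the standard matching of an inner and an outer region [15].

In the inner region, $r\ll\ell$, advection by the translational flow is negligible compared with viscous diffusion. Eqs. (20) and (21) hold there, with a complex amplitude $a$ that remains to be found.

In the outer region, $r\sim\ell$, the vortex has speed $|\mathrm{Re}_\chi|U_\infty\ll U_\infty$, and Oseen's equation applies. The flow is the sum of the stream, the vortex and the Oseen field of a point force $-f$, with $f$ complex. The stream and the vortex together solve Eq. (14) exactly, so all nonlinear corrections carry a factor $f$. For $r\ll\ell$, the first harmonic of the outer flow is

$$
\frac\Psi r=U_\infty+\frac f{4\pi\eta}\left[\log\frac r\ell+\mathcal O(1)\right]. \tag{24}
$$

In the overlap, where $|\nu\log(r/\ell)|\ll1$, Eq. (20) becomes

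$$
\frac\Psi r=a\left(1-e^{-\nu\Lambda}\right)+a\nu e^{-\nu\Lambda}\left[\log\frac r\ell+\mathcal O(1)\right]. \tag{25}
$$

Matching gives $f=4\pi\eta\nu ae^{-\nu\Lambda}$ and $a=U_\infty/(1-e^{-\nu\Lambda})$ at leading order. Eq. (21) then yields

$$
\boxed{\;\Gamma_{xx}+i\Gamma_{yx}=\frac{2\pi i\rho_bc}{1-e^{-\nu\Lambda}}\left[1+\mathcal O\!\left(\frac{\nu}{e^{\nu\Lambda}-1}\right)\right]\;} \tag{26}
$$

The error term is of order $|f|/(\eta U_\infty)$, the relative size of the Oseen disturbance. It is small except in narrow windows where $e^{\nu\Lambda}$ returns close to 1, and we make no claim there.

As a check, the force computed from the outer flow is $f+2\pi i\rho_bcU_\infty$. Since $4\pi\eta\nu\simeq2\pi i\rho_bc$, this equals $2\pi i\rho_bca$, in agreement with Eq. (21).

For $\mathrm{Re}_\chi^2\Lambda\ll1$, Eq. (26) reduces to

$$
\Gamma_{xx}=\pi\rho_bc\,\cot\frac{\mathrm{Re}_\chi\Lambda}4,\qquad\Gamma_{yx}=\pi\rho_bc. \tag{27}
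$$

If also $|\mathrm{Re}_\chi|\Lambda\ll1$, then $\Gamma_{xx}=4\pi\eta/\Lambda$, and we recover both coefficients of Ref. [5].

At lower speeds, the drag oscillates in $\log U_\infty$. It is first negative for $2\pi<|\mathrm{Re}_\chi|\Lambda<4\pi$, which is energetically allowed because the torque density injects power. For $\mathrm{Re}_\chi^2\Lambda\gg1$, the oscillations decay and Eq. (22) is reached. The limits of weak chirality and low speed therefore do not commute.

## V. Torque generation at finite deformation

We now neglect inertia and consider an $N$-fold symmetric intruder rotating at rate $\Omega$ about its center. By linearity, $F_\varphi=-\Gamma_{\varphi\varphi}(\Omega-\Omega^*)$, where $\Omega^*$ is the rate of free rotation. We map $|\zeta|>1$ conformally onto the fluid domain $\mathcal D$ by $z=x+iy=z(\zeta)$.

### A. Ellipses and hypotrochoids

We first take

$$
z=C\left(\zeta+q\,\zeta^{1-N}\right),\qquad0<q<\frac1{N-1}. \tag{28}
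$$

For $N=2$, this is an arbitrary ellipse. For $N\ge3$, the family extends from the weakly deformed circles of Ref. [5] to shapes approaching $N$ cusps.

We use the complex representation of Stokes flow [16], as is customary for planar bubbles [17,18]. Any two analytic functions $\phi(z)$ and $\chi(z)$ define a Stokes flow, whose velocity and boundary traction are, in complex notation,

$$
2\eta u=\phi-z\overline{\phi'}-\bar\chi,\qquad(\mathsf\Sigma\cdot\hat{\boldsymbol n})\,ds=-i\,d\big(\phi+z\overline{\phi'}+\bar\chi\big). \tag{29}
$$

Primes denote $d/dz$. We choose

$$
\phi=i\tau_0Cq\,\zeta^{1-N},\qquad\chi=-\frac{i\tau_0C}\zeta-C\left(\zeta^{-1}+q\,\zeta^{N-1}\right)\phi'. \tag{30}
$$

Both functions are analytic in the fluid. The velocity decays at infinity because $\phi'=\mathcal O(\zeta^{-N})$.

On $|\zeta|=1$, we have $z\overline{\phi'}+\bar\chi=i\tau_0C\zeta$, and thus $\phi+z\overline{\phi'}+\bar\chi=i\tau_0z$. It follows that $\mathsf\Sigma\cdot\hat{\boldsymbol n}=\tau_0\hat{\boldsymbol t}$. The stress condition holds, and the traction on the intruder vanishes at every point.

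The boundary velocity is

$$
u=\frac{i\tau_0C}{2\eta}\left(q\,\zeta^{1-N}-\zeta\right)=-\frac{\tau_0}{2\eta}\frac{N-2}N\,iz-\frac{\tau_0}{N\eta}\,i\zeta\frac{dz}{d\zeta}. \tag{31}
$$

The first term on the right is a rigid rotation, and the second is tangent to the boundary. Eq. (30) is therefore the flow around the freely rotating intruder, with

$$
\boxed{\;\Omega^*=-\frac{\tau_0}{2\eta}\,\frac{N-2}N\;} \tag{32}
$$

for every admissible $q$. In particular, a fixed ellipse feels no torque at any aspect ratio.

Ref. [5] found the magnitude of Eq. (32) for $q\to0$, but gives the opposite sign. With the boundary condition (15), the intruder turns in the direction of the edge current (17).

### B. Regular polygons

We next consider a regular polygon with $N\ge3$ sharp corners. Its Schwarz-Christoffel map, together with an auxiliary harmonic function, is given by

$$
\frac{dz}{d\zeta}=C\left(1-\zeta^{-N}\right)^{2/N},\qquad P=\Re\frac{\zeta^N+1}{\zeta^N-1}. \tag{33}
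$$

The function $P$ vanishes on the edges and equals $1+\mathcal O(r^{-N})$ at infinity. At a distance $d$ from a corner, it diverges as $d^{-N/(N+2)}$.

Let $\psi$ be the streamfunction of the relative flow $\boldsymbol u-\Omega\hat{\boldsymbol z}\times\boldsymbol r$. It vanishes on the boundary and satisfies $\nabla^2\psi=2\Omega-\omega$. Along a straight edge, the relative normal velocity is zero, so the shear stress equals $\eta(\omega-2\Omega)$. Eq. (15) thus fixes the vorticity on the edges.

The vorticity is harmonic in Stokes flow. We show in Appendix A that the requirement of finite dissipation then determines it completely:

$$
\omega=\left(\frac{\tau_0}\eta+2\Omega\right)(1-P). \tag{34}
$$

To obtain $c$, we apply Green's identity to $P$ and $\psi$ in the fluid region $r<L$. Neither the edges nor the corners contribute (Appendix A). On the outer circle, the angular average of $\partial_r\psi$ is $c/L+\Omega L$. Hence

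$$
\int_{\mathcal D,\;r<L}d\boldsymbol r\;P\,(2\Omega-\omega)=2\pi\left(c+\Omega L^2\right)+\mathcal O(L^{2-N}). \tag{35}
$$

The two integrals needed are computed in Appendix B:

$$
\int_{\mathcal D}d\boldsymbol r\,(P-1)=(1-k_N)\mathcal A,\qquad\int_{\mathcal D}d\boldsymbol r\,P(P-1)=\left[k_N-\frac N{2(N-2)}\right]\mathcal A, \tag{36}
$$

where, in terms of Euler's gamma function,

$$
k_N=\frac N\pi\tan\!\left(\frac\pi N\right)\frac{\Gamma(1+4/N)\,\Gamma(1+1/N)^4}{\Gamma(1+2/N)^4}. \tag{37}
$$

The terms in $L^2$ cancel in Eq. (35), leaving

$$
2\pi c=\frac{\tau_0}\eta k_N\mathcal A-\left(\frac{\tau_0}\eta+2\Omega\right)\frac{N\mathcal A}{2(N-2)}.
$$

Inserting this into Eq. (16), we obtain

$$
\boxed{\;F_\varphi=-\left(\frac{3N-4}{N-2}-2k_N\right)\tau_0\mathcal A-\frac{2N}{N-2}\,\eta\mathcal A\,\Omega\;} \tag{38}
$$

The rotational damping is thus $\Gamma_{\varphi\varphi}=2N\eta\mathcal A/(N-2)$. Table I evaluates Eq. (38). The torque is more than ten times the estimate based on weakly deformed circles.

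| $N$ | 3 | 4 | 5 | 6 | 8 | $\infty$ |
|---|---|---|---|---|---|---|
| $-F_\varphi/(\tau_0\mathcal A)$ at $\Omega=0$ | 1.229 | 1.214 | 1.197 | 1.181 | 1.155 | 1 |
| Estimate of Ref. [5] | 0.080 | 0.104 | 0.107 | 0.102 | 0.089 | 0 |
| $-2\eta\Omega^*/\tau_0$ | 0.410 | 0.607 | 0.718 | 0.787 | 0.866 | 1 |

*Table I. Torque and free rotation of regular polygons. The second row is the torque magnitude $(N^2-1)(N-2)/(N^2+1)^2$, in units of $\pi R_0^2\tau_0$ with $R_0$ the mean radius.*

As a check, we continue Eq. (38) to $N\to2$ at fixed circumradius $R$. Then $k_N\mathcal A\to\pi R^2/2$ and $N\mathcal A/(N-2)\to\pi R^2$. The driving torque vanishes, as Sec. V A requires for a flattened ellipse. The damping tends to $2\pi\eta R^2$, the classical value for a rotating flat plate.

### C. The limit of many sides

Since $k_N\to1$, Eq. (38) gives

$$
F_\varphi\to-\tau_0\mathcal A-2\eta\mathcal A\,\Omega\qquad(N\to\infty). \tag{39}
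$$

A slipping disk has $F_\varphi=0$. A no-slip disk has $c=-\Omega R_0^2$, and Eq. (16) gives $F_\varphi=-2\tau_0\mathcal A-4\eta\mathcal A\Omega$. The limit of polygons lies exactly halfway between the two. This is a counterpart of the Sapondzhyan-Babuška paradox, in which hinged polygonal plates do not converge to the hinged circular plate [19].

The molecular-dynamics torque of Ref. [6] instead decays at large $N$. Eq. (39) shows that this decay is not a property of the Stokes model with sharp corners. A plausible cause is the particle size. By Eq. (34), the part of $\int\omega^2$ within a distance $d$ of a corner scales as $d^{4/(N+2)}$, so it is concentrated at very small scales for large $N$. The simulated polygons have a circumradius of only ten particle diameters.

## VI. Discussion and conclusion

In the dilute regime, shape chirality and inelasticity are sufficient for an odd response. The ratchet torque selects a sense of rotation, and the anisotropic part of the collisions transfers it to the translational motion. For $N=3$ and for even $N$, the ratio $\mathcal D_{\rm odd}/\mathcal D_{\rm even}$ scales as $(m/M)^{N-3/2}$ at fixed $\gamma\sqrt{I/T_I}$. Twofold and threefold shapes are therefore the best candidates for observing it.

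In the dense regime, the edge current changes the far field of a moving disk, and its linear response is a pure lift. Corners change the torque by an order of magnitude, and their effect persists as the polygon approaches a circle.

Several questions remain open. Eq. (12) assumes a Maxwellian bath, since rule (a) requires an equilibrium reference. We have not studied the stability of the steady flows of Sec. IV. For small $\mathrm{Re}_\chi$, the negative-drag windows also require exponentially large $\ell/R_0$, so walls or substrate friction may intervene first. Finally, a quantitative comparison of Eq. (38) with particle simulations requires a model of the corners at the particle scale.

## Appendix A: Behavior of the flow at the corners

We seek the solution with finite dissipation. It minimizes $\eta\int_{\mathcal D}\mathsf E:\mathsf E+\tau_0\oint ds\,\boldsymbol u\cdot\hat{\boldsymbol t}$ over divergence-free, $N$-fold symmetric fields that have a square-integrable gradient and satisfy the impermeability condition. The minimizer exists and is unique by Korn's inequality. It is smooth up to the open edges, and its vorticity is square-integrable. The use of singular harmonic functions below is standard for hinged plates with reentrant corners [20].

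Let $\omega_e=\tau_0/\eta+2\Omega$. As a function of $\zeta$, the difference $\omega-\omega_e$ is harmonic and vanishes on the unit circle, except at the $N$th roots of unity $\zeta_j$. Odd reflection extends it to a punctured neighborhood of each $\zeta_j$. Its expansion there has no logarithm, since that term is even under reflection.

Near $\zeta_j$, the area element is proportional to $|\zeta-\zeta_j|^{4/N}d^2\zeta$. A pole of order $k$ is therefore square-integrable only if $k<1+2/N$, which leaves $k=1$. An odd simple pole is a multiple of the Poisson kernel at $\zeta_j$.

By symmetry, all these poles have the same strength, and the average of the $N$ Poisson kernels is $P$. After subtracting a multiple of $P$, we are left with a bounded harmonic function that vanishes on the circle, and is therefore zero. The condition $\omega\to0$ at infinity fixes the multiple and gives Eq. (34).

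For Eq. (35), we multiply $P$ by a smooth cutoff that vanishes within a distance $d$ of each corner and equals 1 beyond $2d$. The edges do not contribute because $P=\psi=0$ on them. The function $\psi$ has locally square-integrable second derivatives and vanishes at the corners. By the Sobolev embedding, $\psi=\mathcal O(d^{\,b})$ there for every $b<1$. The terms containing derivatives of the cutoff are thus $\mathcal O(d^{\,b-N/(N+2)})$. They vanish as $d\to0$ when $b$ is close enough to 1.

## Appendix B: Area integrals for the regular polygon

We define $g=1/(\zeta^N-1)$ and $W=\zeta\,dz/d\zeta$. Eq. (33) gives

$$
P=1+2\Re g,\qquad W'=1+2g,\qquad Wg'=-N(g+g^2). \tag{B1}
$$

On the boundary, $\zeta=e^{i\xi}$, $dz=iW\,d\xi$ and $\Re g=-1/2$. The phase of $W$ is constant along each edge, and $W$ vanishes at the corners. Writing $[h,k]=\frac1{2i}\oint h\,d\bar k$ for a counterclockwise integral, we therefore have

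$$
[z,z]=-\mathcal A,\qquad[W,z]=[z,W]=-K,\qquad[W,W]=0, \tag{B2}
$$

where $K=\frac12\int_0^{2\pi}d\xi\,|W|^2$.

For analytic functions with $h=\mathcal O(z^{-2})$ and $k=\mathcal O(z)$ at infinity, Green's theorem reads $\int_{\mathcal D}h'\,\overline{k'}=[h,k]$. In the three cases below, small arcs around the corners do not contribute, because $g=\mathcal O(d^{-N/(N+2)})$ and $W=\mathcal O(d^{2/(N+2)})$.

We first take $h=(W-z)/2$, so that $h'=g$. The choices $k=z$ and $k=h$ give

$$
\int_{\mathcal D}g=\frac{\mathcal A-K}2,\qquad\int_{\mathcal D}|g|^2=\frac{2K-\mathcal A}4. \tag{B3}
$$

We then take $h=Wg$ and $k=z$. Eq. (B1) gives $h'=-(N-2)(g+g^2)-g$, while $\Re g=-1/2$ gives $\Re[Wg,z]=K/2$. Together with Eq. (B3), this yields

$$
\Re\int_{\mathcal D}(g+g^2)=-\frac{\mathcal A}{2(N-2)}. \tag{B4}
$$

Since $P(P-1)=2|g|^2+2\Re(g+g^2)$, Eq. (36) follows with $k_N=K/\mathcal A$.

Finally, we use the beta integral

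$$
\frac1{2\pi}\int_0^{2\pi}d\xi\,|1-e^{i\xi}|^{2x}=\frac{\Gamma(1+2x)}{\Gamma(1+x)^2}
$$

at $x=2/N$ and $x=1/N$. It gives

$$
K=\pi C^2\frac{\Gamma(1+4/N)}{\Gamma(1+2/N)^2},\qquad\mathcal P=2\pi C\frac{\Gamma(1+2/N)}{\Gamma(1+1/N)^2}. \tag{B5}
$$

With $\mathcal A=\mathcal P^2/[4N\tan(\pi/N)]$, we obtain Eq. (37).

## References

[1] C. Hargus, J. M. Epstein, and K. K. Mandadapu, Phys. Rev. Lett. **127**, 178001 (2021).

[2] V. Soni *et al.*, Nat. Phys. **15**, 1188 (2019).

[3] C. Hargus, F. Ghimenti, J. Tailleur, and F. van Wijland, Phys. Rev. Lett. **135**, 167102 (2025).

[4] C. Hargus, F. Ghimenti, J. Tailleur, and F. van Wijland, Phys. Rev. E **112**, 044127 (2025).

[5] R. Maire and I. Pagonabarraga, *Kinetic and Hydrodynamic Theories of Chiral Intruder Dynamics in Nonequilibrium Baths*, arXiv:2607.23223 (2026).

[6] R. Maire and I. Pagonabarraga, *Chiral Dynamics of an Intruder across Dilute and Hydrodynamic Regimes*, arXiv:2607.23221 (2026).

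[7] Ph. A. Martin and J. Piasecki, Europhys. Lett. **46**, 613 (1999).

[8] G. Costantini, U. Marini Bettolo Marconi, and A. Puglisi, Phys. Rev. E **75**, 061124 (2007).

[9] B. Cleuren and R. Eichhorn, J. Stat. Mech. P10011 (2008).

[10] R. Maire, A. Petrini, U. Marini Bettolo Marconi, and L. Caprini, J. Chem. Phys. **165**, 034501 (2026).

[11] U. Marini Bettolo Marconi, A. Petrini, R. Maire, and L. Caprini, New J. Phys. **28**, 064401 (2026).

[12] D. W. Moore, J. Fluid Mech. **2**, 541 (1957).

[13] M. Hillairet and P. Wittwer, J. Differential Equations **255**, 2996 (2013).

[14] T. Hishida, *Asymptotic structure of steady Stokes flow around a rotating obstacle in two dimensions*, arXiv:1503.02321 (2015).

[15] I. Proudman and J. R. A. Pearson, J. Fluid Mech. **2**, 237 (1957).

[16] N. I. Muskhelishvili, *Some Basic Problems of the Mathematical Theory of Elasticity* (Noordhoff, 1953).

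[17] S. Richardson, J. Fluid Mech. **33**, 475 (1968).

[18] S. Ganeshan and A. G. Abanov, *Odd viscosity in two-dimensional incompressible fluids*, arXiv:1703.04522 (2017).

[19] V. G. Maz'ya and S. A. Nazarov, Math. USSR-Izv. **29**, 511 (1987).

[20] S. A. Nazarov and G. Sweers, J. Differential Equations **233**, 151 (2007).
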